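\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Joint distribution at the soft edge of $\beta$-ensembles]
{Joint distribution of the largest eigenvalues\\ at the soft edge of $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

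\begin{abstract}
For every positive integer $\beta$ and every $k$, the joint density of the $k$ largest
eigenvalues at the soft edge is obtained from the Tracy--Widom distribution $F_\beta$ by an
everywhere convergent series of explicit linear differential operators. No such series exists
when $\beta$ is not an integer. For $\beta=1,4$ the density is a Pfaffian built from the
Hastings--McLeod transcendent and its Lax pair. As a corollary, for integer $\beta$ the Taylor
coefficients of the first spacing density are rational combinations of moments of $F_\beta$.
For every real $\beta>0$ the density of the $k$th spacing is expanded at infinity to all orders,
with an explicit constant factor.
\end{abstract}
\maketitle

\section{Introduction}

The Gaussian $\beta$-ensemble has eigenvalue density proportional to
$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{j=1}^Ne^{-\beta\lambda_j^2/4}$. The cases
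$\beta=1,2,4$ are the orthogonal, unitary and symplectic ensembles. List the eigenvalues in
decreasing order and put $\lambda_j=2\sqrt N+N^{-1/6}a^N_j$. For each $\beta>0$ and each $k$,
the vector $(a_1^N,\dots,a_k^N)$ converges in law as $N\to\infty$ \cite{RRV}. The limit
$a_1>a_2>\cdots$ is the soft edge state, and $F(y)=F_\beta(y)=\PP(a_1<y)$ is the Tracy--Widom
distribution. Let $q$ be the Hastings--McLeod solution of Painlev\'e II, and define $u$ by
\begin{equation}\label{HM}
\ddot q=yq+2q^3,\qquad q\mathop{\sim}_{y\to\infty}\Ai(y),\qquad
u(y)=\int_y^\infty q^2=\dot q^2-yq^2-q^4 .
\end{equation}
Then \cite{TW94,TW96}
\begin{equation}\label{TW}
F_2(y)=\exp\Big(-\int_y^\infty u\Big),\qquad F_1(y)=\exp\Big(-\frac12\int_y^\infty(u+q)\Big),
\end{equation}
and $F_4$ has a similar form. Wang and Xu \cite{WX} have recently represented $F_\beta$ for all
even $\beta$ through the matrix Painlev\'e II equation.

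This paper concerns the joint density $p_k$ of $(a_1,\dots,a_k)$ and the density $A_k$ of the
spacing $a_k-a_{k+1}$. For $x_1>\dots>x_k\ge y$, let $J_k(x;y)$ be the density of
$(a_1,\dots,a_k)$ on the event $a_{k+1}<y$. Thus
\begin{equation}\label{hier}
J_0=F,\qquad p_k(x)=J_k(x;x_k),\qquad \partial_yJ_k(x;y)=p_{k+1}(x,y).
\end{equation}

For $\beta=2$, Witte, Bornemann and Forrester \cite{WBF} evaluated $p_2$ and $A_1$ in terms of a
Painlev\'e II transcendent and its isomonodromic system. Perret and Schehr \cite{PS14} found a
simpler form and expanded $A_1$ formally at $0$ and $\infty$. For further results on the joint
laws in the unitary case see \cite{RZ,CD,Ni,CGRT}. Still for $\beta=2$, Liu \cite{Liu} proved
the leading asymptotics of both tails of every spacing, constants included.

Less is known for other $\beta$. For $\beta=1,4$ the law of each single $a_k$ has a Painlev\'e
form \cite{Di}, and $J_k$ has a Pfaffian structure at finite $N$ \cite{So}. The first spacing in
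these two cases is left as a problem in \cite{MPS}. For general $\beta$, Perret and Schehr
\cite{PS15} predicted that $A_1(s)\sim\alpha_1s^\beta$ at $0$ and
$\log A_1(s)\sim-\frac23\beta s^{3/2}$ at $\infty$, and asked for $\alpha_1$ and for the
corrections. (The preprint \cite{X} also concerns spacings in $\beta$-ensembles. Its text was
not available to us, so we cannot say whether there is overlap.)

After some estimates at finite $N$ in Section~\ref{S2}, we take $\beta$ to be any positive
integer in Section~\ref{S3}. The main result, Proposition~\ref{main}, expresses every $J_k$ and
$p_k$ \emph{linearly} in $F_\beta$. Each Painlev\'e evaluation of $F_\beta$, so far known for
$\beta=1$ and all even $\beta$, therefore extends to the joint densities.
Proposition~\ref{small} deduces the whole Taylor series of $A_1$ and the leading coefficient of
each $A_k$. In Section~\ref{S4} we find closed forms for $\beta=1,4$. Section~\ref{S5} treats all
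real $\beta>0$. Propositions~\ref{joint} and~\ref{large} expand $p_{k+1}$ and $A_k$ to all orders
at large separation. We do not obtain an exact evaluation for non-integer $\beta$, and
Proposition~\ref{nogo} shows that none of the form in Proposition~\ref{main} exists.
Section~\ref{S6} compares the formulas with known values.

\section{Finite $N$ joint distribution of the largest eigenvalues}\label{S2}

\subsection{Averages of characteristic polynomials}
Throughout, $\theta=\beta/2$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Let $V(a)=(a+2L^2)^2/4L$. For
points $b_1>\dots>b_M$ put
\begin{gather*}
w(b)=\Delta(b)^\beta\prod_je^{-\beta V(b_j)},\qquad Z_M=\int w\,db,\qquad
\phi(z)=e^{-V(z)}\prod_j(z-b_j),\\
h_j=\frac1{z-b_j},\qquad G(z)=\sum_jh_j,\qquad m=V'-G=-\phi'/\phi,\qquad Q=V'^2-M/L .
\end{gather*}
Until Section~\ref{S5} we take $L^3=N$, so that $a^N$ has density $w/Z_N$. Write
$\sE_k[f]=Z_N^{-1}\int fw\,db$ for the unnormalised average over $M=N-k$ ordered points. Then
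\begin{equation}\label{JN}
J_k^N(x;y)=\Delta(x)^\beta\,\sE_k\Big[\prod_{i=1}^k\phi(x_i)^\beta;\ b_1<y\Big].
\end{equation}

Let $\Omega=w\prod_i\phi(z_i)^{n_i}$. From $(h_j-h_l)/(b_j-b_l)=h_jh_l$ we obtain the usual loop
identity
\begin{equation}\label{div}
\frac1\Omega\sum_j\partial_{b_j}(h_j\Omega)
=\theta(m^2-Q)+(\theta-1)G'+\sum_in_i\frac{G(z)-G(z_i)}{z-z_i}.
\end{equation}
If $M=L^3-k$ and $\sum n_i=k\beta$, the right side equals
\begin{equation}\label{div2}
\theta(m^2-U)+(1-\theta)m'-\sum_in_i\frac{m(z)-m(z_i)}{z-z_i},\qquad
U(z)=z+\frac{z^2}{4L^2}-\frac{1-1/\theta}{2L}.
\end{equation}
Since $w$ vanishes on the faces $b_j=b_{j+1}$, these faces never give boundary terms.

\subsection{Uniform bounds}
For $\Im z=r>0$, taking the imaginary part of $m$ gives
\begin{equation}\label{Im}
\sum_j|h_j|^2\le|m(z)|/r .
\end{equation}
The next proof uses the moment argument of Bourgade, Mody and Pain \cite{BMP}.

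\begin{lemma}\label{local}
Fix $k,n\ge0$. Let $L\ge1$, $|M-L^3|\le k$ and $\Im z=r\ge1$. Under the probability measure
proportional to $|\phi(z)|^nw$,
\[
\|m(z)\|_\nu\le C\big(|z|^{1/2}+|z|/L+\nu^{1/2}/r\big)\qquad(\nu\ge1),
\]
where $C$ depends only on $\beta,k,n$.
\end{lemma}

\begin{proof}
Put $P=m^2-Q$. Apply \eqref{div} with exponents $n/2$ at $z$ and $\bar z$. By \eqref{Im} the right
side is $\theta P+O(|m|/r)$. For an integer $\nu$, integrate against
$\Phi=P^{\nu-1}\bar P^\nu$. Since $\partial_{b_j}P=-2mh_j^2$, we have
$\sum|h_j\partial_{b_j}\Phi|\le4\nu|P|^{2\nu-2}|m|^2/r^2$. With $\mu=\|m\|_{2\nu}$, H\"older's
inequality gives
\[
\|P\|_{2\nu}^2\le C\|P\|_{2\nu}\,\mu/r+C\nu\mu^2/r^2 .
\]
Hence $\mu^2\le\|P\|_{2\nu}+|Q|\le C\sqrt\nu\,\mu/r+C(|z|+|z|^2/L^2)$.
\end{proof}

\begin{lemma}\label{bound}
Fix $k,R\ge1$ and put $n=k\beta$. For real $y$, $L\ge y_1:=1+|y|$ and $|z-y|\le R$,
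\[
\sE_k|\phi(z)|^n\le e^{Cy_1^{3/2}},\qquad
\sE_k\big[|\phi(z)|^n;\ b_1<y\big]\le e^{-y_1}+e^{Cy_1^{3/4}}\PP(y<a^N_1<y+1),
\]
where $C$ depends only on $\beta,k,R$.
\end{lemma}

\begin{proof}
As $|\phi(z)|$ increases with $|\Im z|$, we may assume $\Im z=R$ and $|\Re z-y|\le R$. With
$v_j=(x-z)h_j$,
\[
\log\Big|\frac{\phi(x)}{\phi(z)}\Big|
=-\Re\Big[(x-z)m(z)+\frac{(x-z)^2}{4L}\Big]+\sum_j\big(\log|1+v_j|-\Re v_j\big).
\]
The $j$th summand has norm at most $C|h_j|^2$ in $L^1((y,y+1),dx)$. So \eqref{Im} and Jensen's
inequality give
\begin{equation}\label{jensen}
|\phi(z)|^n\le e^{C(1+|m(z)|)}\int_{y+1>x_1>\dots>x_k>y}\Delta(x)^\beta\prod_i|\phi(x_i)|^\beta\,dx .
\end{equation}
Applying $\sE_k$ to the integral gives $\E\binom{\mathcal N}k$, where $\mathcal N$ counts the
$a_j^N$ in $(y,y+1)$. On restricting to $b_1<y$, it gives at most $\PP(y<a_1^N<y+1)$.

Let $I(z)=\sE_k|\phi(z)|^n$, and first take $y=0$, $z=iR$. By Lemma~\ref{local}, an event
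$|m(z)|\le C$ carries half of $I(z)$. By \eqref{Im} and the same lemma for $N$ points,
$\mathcal N$ has bounded moments. Thus $I(iR)\le C$. Along the line $\Im z=R$ the derivative of
$\log I$ is at most $n\|m(z)\|_1$ in modulus, which gives the first bound.

Now use Lemma~\ref{local} with $\nu$ a large multiple of $y_1^{3/2}$. By Markov's inequality, an
event $|m(z)|>C'y_1^{3/4}$ carries at most $e^{-\nu}I(z)\le e^{-y_1}$. On its complement use
\eqref{jensen}.
\end{proof}

\subsection{The soft edge limit}\label{SSlim}
The weight $w$, extended by zero, is log-concave. By Pr\'ekopa's theorem so are $p_k^N$ and
$A_k^N$. Lemma~\ref{bound} and H\"older's inequality bound $p_k^N$ locally, uniformly in $N$, so
the limit law has a density. When log-concave densities converge in law to a density, the limit
has a log-concave version, all moments converge, and the densities converge almost everywhere
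\cite[Prop.~2]{CS}. By concavity they then converge locally uniformly in the interior of the
support. We always use these versions of $p_k$ and $A_k$.

\begin{lemma}\label{alpha}
For all $\beta>0$ and $k\ge1$, the limit $\alpha_k=\lim_{s\downarrow0}s^{-\beta}A_k(s)$ exists in
$(0,\infty)$. It is the limit of its finite $N$ analogue.
\end{lemma}

\begin{proof}
In $w(a)$ put $a_k=c+s/2$ and $a_{k+1}=c-s/2$, and remove the factor $s^\beta$. What remains is
log-concave. It depends on $s$ only through $e^{-\beta s^2/8L}$ and the factors
$((a_j-c)^2-s^2/4)_+^\beta$. Hence $B_N(s)=s^{-\beta}A_k^N(s)$ is log-concave and non-increasing
on $[0,\infty)$. Its limit $B$ has the same properties on $(0,\infty)$ and is not zero, so
$0<B(0+)<\infty$. Finally $B_N(s)\le B_N(0)\le B_N(s)^2/B_N(2s)$. Let $N\to\infty$ and then
$s\downarrow0$.
\end{proof}

\section{The case $\beta\in\Z$}\label{S3}

In this section $\beta$ is a positive integer and $n=k\beta$.

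\subsection{Recurrence in $k$}
Put $\gamma_j=j(n+1-j)$. Define differential operators in $y$ by $\cT_0=1$,
$\cT_{-1}=\cT_{-2}=0$ and
\begin{equation}\label{Dn}
\cT_{j+1}=\partial_y\cT_j-\gamma_jy\,\cT_{j-1}+\frac{\gamma_j\gamma_{j-1}}\theta\cT_{j-2},\qquad
\cD_n=\frac{\theta^n}{n!\,(\theta+1)_n}\,\cT_{n+1},
\end{equation}
where $(\cdot)_n$ is the rising factorial. Thus $\cD_0=\partial_y$, while
\[
\cD_1=\tfrac13(\partial_y^2-y)\quad(\beta=1),\qquad
\cD_2=\tfrac1{12}(\partial_y^3-4y\partial_y+2)\quad(\beta=2).
\]
The last operator is familiar as the one annihilating the soft edge density; see \cite{RF} for
equations of that kind. Put
\[
g^N_{k,r}(y)=\sE_k\big[|\phi(y)|^n;\ b_r>y>b_{r+1}\big],\qquad b_0=\infty,\qquad g^N_{k,-1}=0 .
\]

\begin{proposition}\label{rec}
There are operators $\cD_n^N$, with polynomial coefficients of bounded degree tending to those of
$\cD_n$, such that
\[
\cD_n^Ng^N_{k,r}=g^N_{k+1,r}-(-1)^ng^N_{k+1,r-1}.
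\]
\end{proposition}

\begin{proof}
Let $z=y+\lambda$, and regard $\Omega=|\phi(y)|^n(\phi(z)/\phi(y))^{-\theta}w$ as a power series
in $\lambda$. We have $\partial_\lambda\log\Omega=\theta m(z)$ and, at fixed $\lambda$,
$\partial_y\log\Omega=\theta m(z)-(n+\theta)m(y)$. So \eqref{div2} becomes
\begin{equation}\label{Om}
\partial_y\Omega+\sum_l\partial_{b_l}(\lambda h_l\Omega)
=\Big[\frac1\theta\big(\lambda\partial_\lambda^2-n\partial_\lambda\big)-\theta\lambda U(y+\lambda)\Big]\Omega .
\end{equation}
The coefficient of $\lambda^j$ in $\Omega$, or in $\lambda h_l\Omega$, is $|\phi(y)|^nw$ times a
polynomial of degree at most $j$ in the variables $v_l=1/(y-b_l)$. For $j\le n$ it has no poles.
Let $\mu_j(y)$ be $Z_N^{-1}$ times the integral of $[\lambda^j]\Omega$ over $b_r>y>b_{r+1}$, so
that $\mu_0=g^N_{k,r}$.

Integrate the coefficient of $\lambda^j$ in \eqref{Om} over this domain. The left side gives
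$\mu_j'$ and two boundary terms. These are integrals of $[\lambda^j](1-\lambda h_l)\Omega$ over
the face $b_l=y$, with sign $-$ for $l=r+1$ and sign $+$ for $l=r$. In $(1-\lambda h_l)\Omega$
the variable $v_l$ enters through $|v_l|^{-n}(1+\lambda v_l)^{-\theta-1}$. The boundary terms
therefore vanish for $j<n$. For $j=n$ this factor contributes
$\binom{-\theta-1}n(\operatorname{sgn}v_l)^n$. On the face, $w$ supplies a further factor
$|\phi(y)|^\beta$ for the remaining points. Hence, for $0\le j\le n$,
\begin{multline*}
\mu_j'+\frac{(j+1)(n-j)}\theta\mu_{j+1}+\theta\big(U\mu_{j-1}+U'\mu_{j-2}+\tfrac12U''\mu_{j-3}\big)\\
=\delta_{jn}\,(-1)^n\frac{(\theta+1)_n}{n!}\big(g^N_{k+1,r}-(-1)^ng^N_{k+1,r-1}\big),
\end{multline*}
where the term $\mu_{n+1}$ is absent. Eliminating $\mu_1,\dots,\mu_n$ defines $\cD^N_n$. When $U$
is replaced by its limit $y$, the equations with $j<n$ give
$\mu_j=\frac{(-\theta)^j(n-j)!}{j!\,n!}\cT_j\mu_0$, and the last one gives \eqref{Dn}.
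\end{proof}

\subsection{The linear system}
For $\lambda\in\C^n$ write $\mathsf s_r=\sum_i\lambda_i^r$, $\partial_i=\partial/\partial\lambda_i$ and
\[
\cL=\theta\sum_i\lambda_i^2\partial_i^2+\sum_i\lambda_i\partial_i
+\sum_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}(\lambda_i\partial_i-\lambda_j\partial_j).
\]
This is the Calogero--Sutherland operator. It acts triangularly, in dominance order, on the
monomial symmetric polynomials. Its diagonal entry at the partition $\kappa$ is
$\theta\sum\kappa_i(\kappa_i-1)+|\kappa|+\sum_{i<j}(\kappa_i-\kappa_j)$. So $\cL$ is invertible on
symmetric homogeneous polynomials of any positive degree. Define $\cP_0=1$,
$\cP_{-1}=\cP_{-2}=0$ and
\begin{equation}\label{Pd}
\cP_d=\cL^{-1}\big(\mathsf s_1\partial_y\cP_{d-1}+\theta y\,\mathsf s_2\cP_{d-2}+\theta\,\mathsf s_3\cP_{d-3}\big).
\end{equation}
Each $\cP_d=\cP_d^{(n)}(\lambda;y,\partial_y)$ is a differential operator in $y$. Its coefficients
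lie in $\mathbb Q[\lambda,y]$ and are homogeneous of degree $d$ in $\lambda$.

\begin{proposition}\label{main}
Let $\beta$ and $k$ be positive integers, and put
$g_k=\cD_{(k-1)\beta}\cdots\cD_\beta\cD_0F_\beta$. The function $F_\beta$ is smooth, and for all
real $x_1>\dots>x_k\ge y$,
\begin{equation}\label{series}
J_k(x;y)=\Delta(x)^\beta\sum_{d=0}^\infty\big(\cP_d^{(k\beta)}g_k\big)(\lambda;y).
\end{equation}
Here $\lambda$ lists each $x_i-y$ exactly $\beta$ times, and is substituted after differentiating.
The series converges locally uniformly on all of $\C^{k\beta}\times\mathbb R$. Taking $y=x_k$
gives $p_k(x)$.
\end{proposition}

\begin{proof}
Let $\Psi_k^N(z;y)=\sE_k[\prod_{i=1}^n\phi(z_i);\,b_1<y]$. It is symmetric and entire in
$z\in\C^n$. By Lemma~\ref{bound} and H\"older's inequality it is locally bounded, uniformly in
$N$. Also
\[
\partial_y\Psi_k^N(z;y)=\prod_i(z_i-y)\;\Psi^N_{k+1}(z,y,\dots,y;y).
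\]
With Cauchy's estimates this bounds all derivatives locally. So any sequence of values of $N$ has
a subsequence along which every $\Psi^N_k$ converges, with all derivatives, to some $\Psi_k$. We
have $\Psi_0=F_\beta$, and Proposition~\ref{rec} with $r=0$ gives $\Psi_k(y,\dots,y;y)=g_k(y)$.

Integrate \eqref{div2}, with all exponents equal to $1$ and $z=z_i$. The only boundary term comes
from $b_1=y$. In the limit,
\begin{equation}\label{BPZ}
\theta(\partial_{z_i}^2-z_i)\Psi_k+\sum_{j\ne i}\frac{(\partial_{z_i}-\partial_{z_j})\Psi_k}{z_i-z_j}
=\frac{\partial_y\Psi_k}{z_i-y}\qquad(1\le i\le n).
\end{equation}
Put $z_i=y+\lambda_i$, which turns $\partial_y$ into $\partial_y-\sum\partial_j$. Multiply by
$\lambda_i^2$ and sum over $i$. The result is
\[
\cL\Psi_k=(\mathsf s_1\partial_y+\theta y\,\mathsf s_2+\theta\,\mathsf s_3)\Psi_k .
\]
By induction, the part of $\Psi_k$ of degree $d$ in $\lambda$ is $\cP_dg_k$. So $\Psi_k$ does not
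depend on the subsequence, and \eqref{series} follows from \eqref{JN}.
\end{proof}

Without its right side, \eqref{BPZ} is a confluent form of Kaneko's system for Selberg
correlation integrals \cite{Ka}. Determining a symmetric analytic solution from its value at the
singular point is also an idea of that work.

\subsection{Spacing distributions}
Let $\Pi_\beta=\cD_\beta^*1$, where $*$ denotes the formal adjoint. From \eqref{Dn},
\[
\Pi_1=-\tfrac13y,\qquad\Pi_2=\tfrac12,\qquad\Pi_3=\tfrac9{70}y^2,\qquad\Pi_4=-\tfrac8{27}y .
\]
More generally let $\pi_d=(\cP_d^{(2\beta)}\cD_\beta)^*1\in\mathbb Q[y]$, where $\lambda$ has
$\beta$ entries $1$ and $\beta$ entries $0$.

\begin{proposition}\label{small}
For every positive integer $\beta$, all $s>0$ and all $k\ge1$,
\[
A_1(s)=s^\beta\sum_{d=0}^\infty\E[\pi_d(a_1)]\,s^d,\qquad
\alpha_k=\sum_{j=1}^k(-1)^{\beta(k-j)}\,\E[\Pi_\beta(a_j)] .
\]
\end{proposition}

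\begin{proof}
Being log-concave, the law of $a_1$ has exponential tails. The second bound of Lemma~\ref{bound}
therefore gives $|\Psi_2(z;y)|\le C_Re^{-c|y|}$ when all $|z_i-y|\le R$. By Cauchy's estimates we
may integrate \eqref{series} term by term in $A_1(s)=\int p_2(y+s,y)\,dy$. Here
$g_2=\cD_\beta F'$. To integrate by parts, insert a smooth cutoff at $|y|\approx R'$ and let
$R'\to\infty$. This is allowed because each term is integrable and $F'$ has all moments. It gives
the first formula.

Next, $g^N_{1,k-1}$ is the density of $a_k^N$, and $\int g^N_{2,k-1}\,dy$ is the finite $N$
analogue of $\alpha_k$. Integrate Proposition~\ref{rec} over $y$, and use Lemma~\ref{alpha} and the
convergence of moments. We get $\alpha_k-(-1)^\beta\alpha_{k-1}=\E[\Pi_\beta(a_k)]$, with
$\alpha_0=0$.
\end{proof}

\section{Painlev\'e II evaluation for $\beta=1$ and $\beta=4$}\label{S4}

\subsection{Lax pair}
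In this section a prime denotes $\partial_\lambda$, a dot denotes the $y$-derivative at fixed
$\lambda$, and $\partial_y$ is taken at fixed $x=y+\lambda$. Define $\psi(\lambda;y)$ and
$\chi(\lambda;y)$ by
\begin{equation}\label{psi}
\ddot\psi=(y+\lambda+2q^2)\psi,\qquad\psi\mathop{\sim}_{y\to\infty}\Ai(y+\lambda),\qquad
\chi=\int_y^\infty q(t)\psi(\lambda;t)\,dt .
\end{equation}
The Volterra equation for $\psi$ shows that both are entire in $\lambda$. At $\lambda=0$ they
equal $q$ and $u$. They satisfy
\begin{equation}\label{lax}
\lambda\chi=\dot q\psi-q\dot\psi,\qquad\psi'=\dot\psi+q\chi,\qquad\dot\psi'=(x+q^2)\psi+\dot q\chi .
\end{equation}
This is the Lax pair of \cite{CK,PS14}. The first relation follows by differentiating in $y$. For
the second, $\psi'-\dot\psi-q\chi$ solves the equation in \eqref{psi} and is
$o(\Ai(y+\lambda))$ as $y\to\infty$, so it vanishes. The third is the derivative of the second.

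With $\tilde x=y+\tilde\lambda$, and with the dependence on $y$ suppressed, put
\begin{gather*}
e_\pm(x)=\tfrac12(\psi\pm\chi)(\lambda;y),\qquad
R(x,\tilde x)=\int_y^\infty\psi(\lambda;t)\psi(\tilde\lambda;t)\,dt,\\
D(x,\tilde x)=\tfrac12\partial_{\tilde x}R(x,\tilde x)+e_-(x)e_+(\tilde x),\qquad
I(x,\tilde x)=\int_x^\infty\!\!\int_{\tilde x}^\infty D(v,\tilde v)\,d\tilde v\,dv .
\end{gather*}

\subsection{Pfaffian formulas}

\begin{proposition}\label{goe}
For $\beta=1$ and $x_1>\dots>x_k\ge y$,
\begin{equation}\label{pf}
\frac{J_k(x;y)}{F_1(y)}=\Pf[D(x_i,x_j)]\quad(k\text{ even}),\qquad
\frac{J_k(x;y)}{F_1(y)}=\Pf\begin{bmatrix}[D(x_i,x_j)]&[e_+(x_i)]\\-[e_+(x_j)]&0\end{bmatrix}
\quad(k\text{ odd}).
\end{equation}
In particular the two largest eigenvalues have joint density
\begin{equation}\label{p2goe}
p_2(x,y)=\tfrac14F_1(y)\big[(u-q)(\psi+\chi)-2\chi'\big](x-y;y),
\end{equation}
and $\PP(a_1-a_2>s)=\frac12\int_{-\infty}^\infty F_1(y)(\psi+\chi)(s;y)\,dy$.

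For $\beta=4$, the density of $2^{2/3}(a_1,\dots,a_k)$ at $x_1>\dots>x_k=y$ is
\[
F_1(y)\,\Pf\begin{bmatrix}I(x_i,x_j)&-\partial_2I(x_i,x_j)\\-\partial_1I(x_i,x_j)&D(x_i,x_j)\end{bmatrix}_{i,j=1}^k .
\]
\end{proposition}

\begin{proof}
Let $\beta=1$ and let $N$ be even. Put $v(x)=e^{-V(x)}(x^{N-1},\dots,1)$,
$v_*=\int_{-\infty}^yv$ and $\omega=\iint_{y>b>b'}v(b)\wedge v(b')$. By de Bruijn's formula
\cite{dB}, $Z_NJ_k^N$ is the top degree component of
$v(x_1)\wedge\dots\wedge v(x_k)\wedge e^\omega$, with $v_*$ inserted before $e^\omega$ if $k$ is
odd. Wick's formula gives \eqref{pf} with entries $J_2^N/J_0^N$ and $J_1^N/J_0^N$ (compare
\cite{So}). This passes to the limit by the proof of Proposition~\ref{main}. It remains to
identify $J_1$ and $J_2$.

From \eqref{lax} we have $(\lambda\chi)'=\dot q\dot\psi-q(x+q^2)\psi$. Using \eqref{HM},
\[
\lambda(\psi''-x\psi)=u\psi-q\chi,\qquad(\lambda\chi)''-x\lambda\chi=u\chi-q\psi,\qquad
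\partial_ye_\pm=\mp\big(qe_\pm+\tfrac12\chi'\big).
\]
Together with \eqref{TW} these give
\[
\frac{\partial_y(F_1e_+)}{F_1}=\tfrac12(u-q)e_+-\tfrac12\chi'=\tfrac12\lambda(\partial_x^2-x)e_+ .
\]
Call this function $d(x)$. Thus $F_1e_+$ solves \eqref{BPZ} with $n=1$. It is entire in $\lambda$
and equals $F_1'$ at $\lambda=0$. The recursion \eqref{Pd} forces $J_1=F_1e_+$. Now \eqref{hier}
gives \eqref{p2goe}, and $\PP(a_1-a_2>s)=\int J_1(y+s;y)\,dy$.

Let $\hat D=J_2/F_1$, and let a tilde denote evaluation at $\tilde x$. By \eqref{hier} and the
Pfaffian form of $J_3$,
\[
\hat D(x,y)=d(x),\qquad\partial_y\hat D(x,\tilde x)=e_+\tilde d-d\,\tilde e_+
=\tfrac12(\chi'\tilde e_+-e_+\tilde\chi').
\]
On the other hand \eqref{lax} gives
$(\partial_x+\partial_{\tilde x})R=\chi\tilde\chi-\psi\tilde\psi$, and so
$\partial_yR=-\chi\tilde\chi$. The first identity shows that $D$ is antisymmetric. Since
$R(y,x)=\chi$, we get $D(x,y)=-D(y,x)=d(x)$. The second gives
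\[
\partial_yD=-\tfrac12\chi\tilde\chi'+\tfrac12\chi'\tilde e_+-\tfrac12e_-\tilde\chi'=\partial_y\hat D .
\]
So $D-\hat D$ is constant in $y\le\tilde x$ and vanishes at $y=\tilde x$. This proves \eqref{pf}.

The even-labelled points of the orthogonal ensemble of size $2N+1$ with weight $e^{-x^2/2}$ form
the symplectic ensemble of size $N$ with weight $e^{-x^2}$ \cite{FR}. Hence $2^{2/3}(a_j)_j$ at
$\beta=4$ has the law of $(a_{2j})_j$ at $\beta=1$. Integrate \eqref{pf} for $2k$ points, with
$a_{2j-1}$ ranging over $(x_j,x_{j-1})$ and $x_0=\infty$. The Pfaffian is multilinear and
alternating in its labels, so each interval may be replaced by $(x_j,\infty)$.
\end{proof}

\section{Large separation for general $\beta$}\label{S5}

The method of this section is close to two recent works on the left tail of $F_\beta$. Liu and
Zhang \cite{LZ} combine loop equations, positive association and log-concavity to find the leading
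behaviour of $J_k(x;-t)$ for $x_i$ near $-t/2$. Duan \cite{Du} expands $\log F_\beta$ to all
orders by a moment recursion, which is \eqref{W} below with $k=0$. A large spacing has $x_i$ of
order $t^4$, so we need estimates that are uniform for unbounded $x_i/t$.

\subsection{The constrained ensemble}
Let $y=-t$, and now take $L^3=M=N-k$. This changes $a^N$ by an affine map that tends to the
identity, so the limit is unaffected. Fix $0<\delta<1/8$, and assume $L\ge t\ge t_0$ and
$x_i-y\ge\delta t$. Constants will not depend on $L,t,x$. Write $\zeta=z-y$, and let
$\langle\cdot\rangle$ be the expectation for the probability measure proportional to
$\prod_i\phi(x_i)^\beta w\,1_{b_1<y}$.

Let $\ell,\zeta_*>0$ solve $2\ell-\zeta_*=2L^2-t$ and $\ell(\ell+\zeta_*)=L^4$. Then
$\ell=L^2+O(t)$ and $\zeta_*=t/2+O(t^2/L^2)$. Put $z_*=y+\zeta_*$ and
\[
\sigma(z)=\sqrt{\zeta(\zeta+4\ell)},\qquad m_0=\frac{(\zeta-\zeta_*)\sigma}{2L\zeta},\qquad
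G_0=V'-m_0,\qquad X=m-m_0=G_0-G .
\]
The two equations say that $G_0\sim M/z$ at infinity. So the polynomial $\zeta(m_0^2-Q)$ is
constant, equal to $\ell\zeta_*^2/L^2$. Let $\varpi=|\zeta|^{1/2}+|\zeta|/L$. For
$\Re\zeta\ge\delta t$ the formulas give
\begin{equation}\label{m0}
|G_0'|\le C|\zeta|^{-1/2},\qquad|m_0|\le C\varpi,\qquad
|m_0|\ge c\varpi\ \text{ if }|\zeta-t/2|\ge t/4 .
\end{equation}
Define
\[
\cA f(z)=\Big(1-\frac1\theta\Big)f'(z)+2\sum_{i=1}^k\frac{f(z)-f(x_i)}{z-x_i},\qquad
\cK f(z)=-\frac{\zeta f(z)-\zeta_*f(z_*)}{2\zeta m_0(z)} .
\]
Thus $\cK f$ is the unique function analytic at $z_*$ for which $\zeta(2m_0\cK f+f)$ is constant.

Let $\Phi(b)$ be bounded, with bounded gradient. Integrating \eqref{div} against $\Phi$ leaves a
boundary term at $b_1=y$, where $h_1=1/\zeta$. Therefore
\begin{equation}\label{loop}
\zeta\Big\langle(m^2-Q+\cA G)(z)\,\Phi+\frac1\theta\sum_jh_j\partial_{b_j}\Phi\Big\rangle
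\quad\text{is independent of }z.
\end{equation}
For $\Phi=1$ its value is $\theta^{-1}\partial_y\log J_k^N$. The following estimate is proved in
the Appendix.

\begin{lemma}\label{apriori}
For each $\delta$ and $\nu$ there are $t_0$ and $C$ such that $\|X(z)\|_\nu\le C/|\zeta|$ whenever
$\Re\zeta\ge\delta t$.
\end{lemma}

\subsection{Expansion of the joint density}
Let $W_r(z_1,\dots,z_r)=\langle\prod_lX(z_l)\rangle$, with $W_0=1$. Write
$\mathbf z=(z_1,\dots,z_r)$, let $\mathbf z^l$ omit $z_l$, and put
$\cB_lf(z)=\partial_{z_l}\frac{f(z)-f(z_l)}{z-z_l}$. Since
$\sum_jh_j\partial_{b_j}X(z_l)=-\cB_lG$, equation \eqref{loop} with $\Phi=\prod X(z_l)$ reads
\begin{equation}\label{W}
\begin{split}
W_{r+1}(z,\mathbf z)={}&(\cK\cA G_0)\,W_r(\mathbf z)-\frac1\theta\sum_l(\cK\cB_lG_0)\,W_{r-1}(\mathbf z^l)\\
&+\cK\Big[W_{r+2}(z,z,\mathbf z)-\cA W_{r+1}(z,\mathbf z)+\frac1\theta\sum_l\cB_lW_r(z,\mathbf z^l)\Big],
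\end{split}
\end{equation}
with all operators acting on $z$. Define $W_0^{(j)}=\delta_{j0}$ and $W_r^{(-1)}=0$. Define
$W_{r+1}^{(j)}$ by \eqref{W}, with $W^{(j)}$ in the first line and $W^{(j-1)}$ in the second.

\begin{lemma}\label{expand}
On every sector $|\zeta_l|\ge\epsilon t$, $|\arg\zeta_l|\le\pi/2-\epsilon$, and for $t$ large,
both $W_r^{(K)}$ and $W_r-\sum_{j<K}W_r^{(j)}$ are $O(t^{-3K/2}\prod_l|\zeta_l|^{-1})$. For $r=1$
and $K\ge1$ the bound improves by a factor $(t/|\zeta|)^{1/2}$.
\end{lemma}

\begin{proof}
Write $f\prec e$ if $f=O(e\prod|\zeta_l|^{-1})$ on every such sector. Lemma~\ref{apriori} holds
for arbitrarily small $\delta$, so $W_r\prec1$. By Cauchy's estimate in a larger sector, a
derivative in $z_l$ gains a factor $|\zeta_l|^{-1}$. If $f\prec e$, then
$(f(z)-f(z'))/(z-z')\prec e$ as a function of two variables. This is direct when
$|z-z'|\ge c\max(|\zeta|,|\zeta'|)$, and follows from the derivative bound otherwise.

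So if the functions inserted in the square bracket of \eqref{W} are $\prec e$, the bracket is
$\prec e/t$. By \eqref{m0}, and the maximum principle near $z_*$, the second line is then
$O(e\,t^{-1}|\zeta|^{-3/2}\prod|\zeta_l|^{-1})$. In particular it is $\prec e\,t^{-3/2}$. Divided
differences of $G_0$ are $O(|\zeta|^{-1/2})$, so $\cK\cA G_0\prec1$ and $\cK\cB_lG_0\prec1$.

The remainders obey the same recursion as the $W^{(K)}_r$, and vanish for $r=0$, $K\ge1$. Induct
on $K$, and for fixed $K$ on $r$. When $r=1$ and $K\ge1$, only the second line of \eqref{W}
contributes.
\end{proof}

\begin{proposition}\label{joint}
Let $\beta,\delta>0$ and $k,K\ge1$. Put $\rho_i=\sqrt{x_i+t}$, $\rho_*=\sqrt{t/2}$ and
$c_\beta=\Gamma(1+\theta)/(2\pi\theta^\theta)$. As $t\to\infty$, uniformly in
$x_1>\dots>x_k\ge-t+\delta t$,
\begin{multline}\label{asy}
p_{k+1}(x,-t)=\frac{\theta t^2}4F_\beta(-t)\prod_{i<j}\Big(\frac{\rho_i-\rho_j}{\rho_i+\rho_j}\Big)^\beta
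\prod_{i=1}^k\frac{c_\beta\,e^{-\beta(\frac23\rho_i^3-t\rho_i)}}{(2\rho_i)^{3\theta-1}(1+\rho_*/\rho_i)^{\beta-2}}\\
\times\Big(1+\sum_{j=1}^{K-1}t^{-3j/2}H_j+O(t^{-3K/2})\Big).
\end{multline}
The $H_j$ are bounded in this range. They are real analytic functions of
$\rho_*/\rho_k\in[0,\infty)$ and of the ratios $\rho_i/\rho_k\in(0,\infty)$.
\end{proposition}

\begin{proof}
Let $\mathcal I(x)$ be the mean of $\prod\phi(x_i)^\beta$ in the $M$-point ensemble conditioned on
$b_1<y$. Then
\[
J_k^N=\Delta(x)^\beta\frac{Z_M}{Z_{M+k}}\PP(b_1<y)\,\mathcal I(x),\qquad
\partial_{x_i}\log\mathcal I=-\beta(m_0+W_1)(x_i),
\]
and $\mathcal I\sim\prod(x_i^Me^{-V(x_i)})^\beta$ as all $x_i\to\infty$ with $L,t$ fixed.

Define $\xi=\xi(z)$ by $\zeta=\ell(\xi+\xi^{-1}-2)$, $|\xi|>1$, so that $dz/\sigma=d\xi/\xi$. Put
$\Xi(z,x)=\log(1-1/(\xi(z)\xi(x)))$. The characterisation of $\cK$ gives
\begin{gather*}
\cK\,\frac{G_0(z)-G_0(x)}{z-x}=\frac12\Big[\frac1{z-x}-\frac1{\sigma(z)}-\frac{\sigma(x)}{(z-x)\sigma(z)}\Big]
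=\partial_z\Xi(z,x),\\
\cK G_0'=\partial_z\Big[\Xi(z,z_*)+\frac12\log\frac{\xi+1}{\xi-1}\Big].
\end{gather*}
Direct integration gives
\[
\int_y^zm_0=\frac{\ell^2(\xi^2-\xi^{-2})-2\ell\zeta_*(\xi-\xi^{-1})}{4L}-M\log\xi
=V(z)-M\log z+\Lambda+o(1)\quad(z\to\infty),
\]
where $\Lambda=M\log\ell-(2\ell^2+\zeta_*^2)/4L$. Recall that $W_1^{(0)}=\cK\cA G_0$. Integrating
from infinity along the ray $x_i(\tau)=y+\tau^2\rho_i^2$, $\tau\ge1$, we obtain
\begin{equation}\label{logI}
\begin{split}
\log\mathcal I={}&\beta\sum_i\Big(\Lambda-\int_y^{x_i}m_0\Big)
-(\beta-2)\sum_i\Big[\Xi(x_i,z_*)+\frac12\log\frac{\xi(x_i)+1}{\xi(x_i)-1}\Big]\\
&-\beta\sum_{i,j}\Xi(x_i,x_j)
+2\beta\sum_i\int_1^\infty\tau\rho_i^2\,\big(W_1-W_1^{(0)}\big)(x_i(\tau))\,d\tau .
\end{split}
\end{equation}
In the last integral the measure $\langle\cdot\rangle$ is formed with $x(\tau)$. By
Lemma~\ref{expand} we may replace $W_1-W_1^{(0)}$ there by $\sum_{1\le j<K}W_1^{(j)}$, with error
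$O(t^{-3K/2})$. The $j$th integrand is $O(t^{-3j/2}\tau^{-2}\rho_*/\rho_i)$.

Let $L\to\infty$ with $t,x$ fixed. Then $\Lambda=M(2\log L-\frac12)+o(1)$,
$\int_y^{x_i}m_0\to\frac23\rho_i^3-t\rho_i$ and $\xi(z)-1\sim\sqrt\zeta/L$. Mehta's integral
\cite{Fo} gives
$Z_n/Z_{n-1}=\sqrt{2\pi}\,(L/\theta)^{1/2+\theta(n-1)}\Gamma(n\theta)/\Gamma(\theta)$. By
Stirling's formula,
\[
Z_{M+k}/Z_M\sim c_\beta^{-k}\,e^{\beta k\Lambda}\,L^{\beta k^2+(\theta-1)k}.
\]
The powers of $L$ cancel against those from \eqref{logI}, and the explicit terms yield the two
products in \eqref{asy}. To pass from $J_k^N$ to $p^N_{k+1}$, multiply by \eqref{loop} at $z_*$:
\begin{equation}\label{dy}
\partial_y\log J_k^N=\theta\ell\zeta_*^2/L^2+\theta\zeta_*\big[\cA G_0(z_*)+W_2(z_*,z_*)-\cA W_1(z_*)\big].
\end{equation}
The first term tends to $\theta t^2/4$. The second is $O(t^{1/2})$, and Lemma~\ref{expand}
expands it.

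It remains to describe the coefficients. As $L\to\infty$, the $W_r^{(j)}$ converge locally
uniformly to the solution of the same recursion with $m_0=-G_0=(\zeta-\rho_*^2)/\sqrt\zeta$. Now
$\cK f$ is $-1/(2\sqrt\zeta)$ times a divided difference of $\zeta f$. By induction, $W_r^{(j)}$ is
a rational function of the $\sqrt{\zeta_l}$, the $\rho_i$ and $\rho_*$, homogeneous of degree
$-2r-3j$. Its denominator is a product of these variables and of their pairwise sums.

Put $v=\rho_*/\rho_k$. Then $t^{3j/2}\rho_i^2W_1^{(j)}(x_i)$ is analytic in $v$ and the ratios,
apart from a possible pole on $v=0$. For $j\ge1$ it is $O(v)$, so it is analytic and vanishes
there. In \eqref{logI} it is integrated against $dv/v$ from $0$, which preserves analyticity. The
coefficients from \eqref{dy} are bounded, so they too are analytic at $v=0$. Finally, these
estimates bound $p^N_{k+1}$ below, so the range lies in the interior of the support and
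$p_{k+1}^N\to p_{k+1}$ there.
\end{proof}

\subsection{The spacing}
For the next result only, we quote the left tail of $F_\beta$. It was predicted in \cite{BEMN},
and proved in \cite[Thm.~1.1]{LZ} up to the constant and in \cite[Thm.~1.1]{Du} to all orders:
\begin{equation}\label{left}
\log F_\beta(-t)\sim-\frac\beta{24}t^3+\frac{\sqrt2}6(\beta-2)t^{3/2}+\kappa_\beta\log t
+\log\tau_\beta+\sum_{j\ge1}f_jt^{-3j/2}.
\end{equation}
Here $\kappa_\beta=(\theta+\theta^{-1}-3)/8$ and
$\tau_\beta=2^{17/8-25(\theta+1/\theta)/24}e^{\mathcal Z'(0)}$, where $\mathcal Z(s)$ is the
analytic continuation of $\sum_{i\ge0,\,j\ge1}(i+j/\theta)^{-s}$.

\begin{proposition}\label{large}
Let $\beta>0$, $k\ge1$ and $T=\sqrt{8k}\,s^{1/4}$. As $s\to\infty$ there is a complete asymptotic
expansion
\begin{multline*}
A_k(s)\sim C_{\beta,k}\,T^{\kappa_\beta+3/2}\,(4s)^{(1-3\theta k^2)/2}\\
\times\exp\Big(-\frac23\beta ks^{3/2}+\frac\beta{12}T^3+\frac{\sqrt2}6(\beta-2)T^{3/2}\Big)
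\Big(1+\sum_{j\ge1}\eta_jT^{-3j/2}\Big),
\end{multline*}
with coefficients $\eta_j=\eta_j(\beta,k)$ and
\[
C_{\beta,k}=\frac{\sqrt{\pi\theta}}2\,\tau_\beta\,e^{(\theta-1)^2/\beta}\,c_\beta^k\,
\theta^{-(k-1)(1+k\theta)}\prod_{j=1}^{k-1}\frac{\Gamma(1+(j+1)\theta)\,\Gamma(j\theta)}{\Gamma(\theta)} .
\]
\end{proposition}

\begin{proof}
We integrate $p_{k+1}(x,-t)$ with $x_k=s-t$. Put $\varepsilon=T^{-3/2}$,
$t=T(1+\varepsilon\tau)$ and $x_i=x_k+d_i/(\beta\sqrt s)$ for $i<k$. Then
\[
\frac{\rho_*}{\rho_k}=4\sqrt2\,k\varepsilon\sqrt{1+\varepsilon\tau},\qquad
\frac{\rho_i^2}{\rho_k^2}=1+\frac{(8k)^3}\beta\varepsilon^4d_i,\qquad
\beta k\sqrt s\,t-\frac\beta{24}t^3=\frac\beta{12}T^3-\frac\theta4\tau^2-\frac\theta{12}\varepsilon\tau^3 .
\]
Insert \eqref{asy} and \eqref{left}, and include the Jacobian. Apart from the exponential in the
statement, the integrand is
\begin{equation}\label{pre}
\tfrac14\theta\,\tau_\beta\,c_\beta^k\,T^{\kappa_\beta+3/2}\,(2\sqrt s)^{k(1-\theta)-\beta k^2}\,
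(\beta\sqrt s)^{-(k-1)(1+k\theta)}
\end{equation}
times a function $f_\varepsilon(\tau,d)$ on $\mathbb R\times\{d_1>\dots>d_{k-1}>0\}$. Uniformly on
bounded sets, $f_\varepsilon$ tends to
\[
f_0=e^{-\theta\tau^2/4+(\theta-1)\tau/\sqrt2}\,\Delta(d)^\beta\prod_{i<k}d_i^\beta e^{-d_i}.
\]
Each $f_\varepsilon$ is log-concave and $f_0$ tends to zero at infinity. Hence
$f_\varepsilon\le Ce^{-c(|\tau|+|d|)}$ for small $\varepsilon$, and we may restrict to
$|\tau|+|d|\le\log^2\varepsilon$. There, by analyticity of the $H_j$, the ratio
$f_\varepsilon/f_0$ has an expansion in integer powers of $\varepsilon$. Its coefficients are
polynomials in $(\tau,d)$, and its remainders have polynomial bounds. So we may integrate term by
term. The $\tau$-integral of $f_0$ is $2\sqrt{\pi/\theta}\,e^{(\theta-1)^2/\beta}$. The
$d$-integral is the Laguerre form of Selberg's integral \cite{Fo}, and equals the product in
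$C_{\beta,k}$. Multiplying by \eqref{pre} gives the result.
\end{proof}

\subsection{The case $\beta\notin\Z$}
For integer $\beta$, Proposition~\ref{main} makes $p_2(x,y)/(x-y)^\beta$ an entire function of
$x$. This property singles out the integers.

\begin{proposition}\label{nogo}
Let $\beta\notin\Z$ and $y\in\mathbb R$. Then $x\mapsto p_2(x,y)/(x-y)^\beta$ has no analytic
continuation to a neighbourhood of $x=y$.
\end{proposition}

\begin{proof}
Return to $L^3=N$ and put $\hat p_k^N=p_k^N/\Delta^\beta$. The function
$\phi(x)1_{x>b_1}$ is log-concave. By \eqref{JN} and majorisation,
$\hat p^N_3(x)\ge\hat p^N_3(\bar x+R,\bar x,\bar x-R)$ if the $x_i$ lie within $R$ of their mean
$\bar x$. Take $R$ large and use Proposition~\ref{joint}. It follows that $\hat p_3^N\ge c>0$ on
any bounded set, for large $N$. The same holds for $\hat p^N_2$, so $p_2^N\to p_2$ for all $x>y$.

The functions $f_N(x)=\sE_2[\phi(x)^\beta\phi(y)^\beta;\,b_1<y]$ are analytic off
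$(-\infty,y]$ and equal $\hat p^N_2(x,y)$ for $x>y$. By Lemma~\ref{bound} they are uniformly
bounded on bounded sets. So they converge off the cut to an analytic function $f$.

At $x=y-\epsilon+i0$, the phase of $\phi(x)^\beta$ is $e^{i\pi\beta r}$, where $r$ counts the
$b_j$ in $(x,y)$. The event $r=1$ contributes
\[
\sin(\pi\beta)\int_x^y(y-v)^\beta(v-x)^\beta\,\hat p_3^N(y,v,x)\,dv
\]
to $\Im f_N$. The event $r\ge2$ contributes $O(\epsilon^{5\beta+2})$, by Lemma~\ref{bound} with
$k=4$. Hence $\Im f_N(y-\epsilon+i0)/\sin\pi\beta\ge c\,\epsilon^{2\beta+1}$ for small
$\epsilon$, uniformly in large $N$.

Represent $\Im f_N$ by its Poisson integral on a small upper half-disc about $y$. If $f$ were
analytic at $y$, it would be real on the diameter. The contribution of the diameter would then
tend to zero as $N\to\infty$. This contradicts the lower bound.
\end{proof}

\section{Comparison with known values}\label{S6}

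By \eqref{Pd}, the series in Proposition~\ref{small} begins
\[
A_1(s)=s^\beta\Big(\int g_2\,dy+\frac{\beta^2s^2}{10(2\beta-1)}\int yg_2\,dy+\cdots\Big).
\]
In particular,
\[
A_1(s)=-\tfrac13\E[a_1]\,s-\tfrac1{30}\E[a_1^2]\,s^3+\cdots\quad(\beta=1),\qquad
A_1(s)=\tfrac12s^2+\tfrac19\E[a_1]\,s^4+\cdots\quad(\beta=2).
\]
For $\beta=1$ the mean is $-1.20653\ldots$, so $\alpha_1=0.4021\ldots$. For $\beta=2$ the mean is
$-1.771086\ldots$, so the coefficient of $s^4$ is $-0.196787\ldots$. Perret and Schehr
\cite{PS14} found $-0.196788$ numerically. At $s=0.05$ the two terms give $0.00124877$, which is
the entry in \cite[Table~2]{WBF}.

For $\beta=2$, Proposition~\ref{small} gives $\alpha_k=k/2$. After integration, this and the
leading term of Proposition~\ref{large} reproduce the two tail formulas of Liu \cite{Liu} for the
Airy process, with their constants.

\appendix
\section*{Appendix}
\setcounter{section}{1}
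\setcounter{equation}{0}

Here we prove Lemma~\ref{apriori}. Throughout, $\Re\zeta\ge\delta t$.

\emph{Step 1: derivatives.} Let $S(r)=\sum_j(r+(y-b_j)_+)^{-2}$ for $r\ge\delta t$. It is an
increasing function of $b$. The density $w\,1_{b_1<0}$ is a product of one-variable functions and
of the factors $(b_i-b_j)_+^\beta$, which are totally positive of order two. So increasing
functions are positively correlated under it \cite{KR}. The measure $\langle\cdot\rangle$ has a
decreasing density with respect to it, so this change of measure lowers the moments of $S(r)$.

On $b_1<0$ we have $S(r)\le C\sum|ir-b_j|^{-2}$, and $\PP(b_1<0)$ is bounded below. For
$r\le L^2$ use \eqref{Im} and Lemma~\ref{local}. For $r>L^2$ use $S(r)\le M/r^2$. This gives
\begin{equation}\label{S}
\|S(r)\|_\nu\le C_0\big(r^{-1/2}+\nu^{1/2}r^{-2}\big),
\end{equation}
with $C_0$ independent of $\nu$. Now $|G'(z)|\le\sum|h_j|^2\le2S(|\zeta|)$. Integrating along
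segments, we get for fixed $\nu$
\begin{equation}\label{A2}
\|\cA G(z)\|_\nu\le C|\zeta|^{-1/2},\qquad\|m(z)-m(z_*)\|_\nu\le C\varpi .
\end{equation}

\emph{Step 2: the quadratic equation.} Put $Y_*=\zeta_*m(z_*)^2$ and
$Y(z)=\zeta(m^2-m_0^2)-Y_*$. Fix $z$ and take $\Phi=Y^{\nu-1}\bar Y^\nu$. Subtract \eqref{loop} at
$z_*$ from \eqref{loop} at $z$. We have $|\zeta h_j|\le1$ and
\[
\sum_j|\partial_{b_j}Y|\le4|\zeta m(z)|S(|\zeta|)+2\zeta_*|m(z_*)|S(\zeta_*).
\]
With $\mu=\|m(z_*)\|_{2\nu}$, H\"older's inequality, \eqref{S} and \eqref{A2} give
\[
\|Y\|_{2\nu}^2\le C\varpi\|Y\|_{2\nu}+C\varpi(\varpi+\mu),\qquad\text{so}\qquad
\|Y\|_{2\nu}\le C(\varpi+\mu).
\]
At the real point $\zeta=2\zeta_*$ we have
$\frac12m(z_*)^2\le Y/\zeta_*+6(m(z)-m(z_*))^2+2m_0(z)^2$. Hence $\mu^2\le C(t+\mu/t)$, and so
$\mu\le C\sqrt t$. Thus for every fixed $\nu$,
\begin{equation}\label{A3}
\|Y(z)\|_\nu+\|m(z)\|_\nu\le C\varpi .
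\end{equation}

\emph{Step 3: the branch.} Let $\mathcal C$ be the circle $|\zeta-t/2|=t/4$, and put
$\eta=t^{-1}\oint_{\mathcal C}|Y||d\zeta|$. Then $\|\eta\|_\nu\le C\sqrt t$. Let $\mathcal G$ be
the event that $\eta\le t$ and $S(t)\le2eC_0t^{-1/2}$. By Markov's inequality, with $\nu=t^3$ in
\eqref{S}, its complement has probability $O(t^{-K})$ for every $K$.

We claim that on $\mathcal G$ the function $f(s)=t^{-1/2}m(y+ts)$ tends to
$(s-\frac12)/\sqrt s$ as $t\to\infty$. The convergence is locally uniform off $(-\infty,0]$, and
uniform in $L$, $x$ and $b\in\mathcal G$.

To see this, take any sequence of such functions with $t\to\infty$. The bound on $S(t)$ makes $f'$
locally bounded. The bound on $\eta$ shows that $sf^2-(s-\frac12)^2$ is a constant plus $o(1)$ on
$|s-\frac12|\le\frac18$. If $f(\frac12)$ were unbounded, division by $f(\frac12)^2$ would show that
$s$ is constant. So the sequence is a normal family, and any limit satisfies
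$sf^2=(s-\frac12)^2+a$ in the slit plane, with $a=\frac12f(\frac12)^2\ge0$. If $a>0$, then $f^2$
has simple zeros at $\frac12\pm i\sqrt a$, which is impossible. So $a=0$. The sign is fixed by
$f'\ge0$ on $(0,\infty)$, and the claim follows.

\emph{Step 4: conclusion.} We have
\begin{equation}\label{A4}
X=\frac{Y+Y_*}{\zeta(m+m_0)} .
\end{equation}
On $\mathcal G$, Step 3 gives $|m+m_0|\ge c\sqrt t$ on $\mathcal C$, and
$|\oint_{\mathcal C}d\zeta/(\zeta(m+m_0))|\ge c/\sqrt t$. Since $\oint_{\mathcal C}X\,d\zeta=0$, it
follows that $Y_*\le C\eta$ on $\mathcal G$. Off $\mathcal G$ use \eqref{A3} and the
Cauchy--Schwarz inequality. Thus $\|Y_*\|_\nu\le C\sqrt t$.

Consider the line $\Re\zeta=\delta t$. Where $|\Im\zeta|\le t$, Step 3 gives
$|m+m_0|\ge c\varpi$ on $\mathcal G$, and the complement of $\mathcal G$ is again negligible.
Where $\Im\zeta\ge t$, we have $\pi/4\le\arg m_0\le3\pi/4$ and $\Im m>0$, so
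$|m+m_0|\ge c\varpi$ always. The lower part of the line follows by conjugation. By \eqref{A3} and
\eqref{A4}, $\|\zeta X\|_\nu\le C$ on the whole line. For fixed $L$ the function $\zeta X$ is
bounded and analytic in the half-plane. Poisson's formula and Minkowski's inequality extend the
bound to $\Re\zeta\ge\delta t$. \qed

\end{document}
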